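# The point-vortex limit for the SQG equation, and Euler vortices beyond the logarithmic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the point-vortex system from the inviscid surface quasi-geostrophic (SQG) equation, for any number of vortices of arbitrary signs and shapes. The result holds up to the first collision, for every bounded weak solution whose $L^1$ norm does not exceed its initial value. It extends to velocity kernels of size $|x|^{-1-\alpha}$ with $\alpha<3/2$. SQG is the case $\alpha=1$, and earlier results required $\alpha<1$. For $\alpha<1$ our estimates do not depend on the amplitude of the data. For the Euler equation we prove that separated vortices of size $\varepsilon$, amplitude $O(\varepsilon^{-2})$ and arbitrary shape stay confined for a time of order $|\log\varepsilon|^2$, where the known general bound was $|\log\varepsilon|$. The main tool is a maximum principle for the moment of inertia outside a circle.

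## 1. Introduction

For $0\le\alpha<2$ consider, on $\mathbb R^2$,

$$\partial_t\theta+\operatorname{div}(\theta\,K*\theta)=0,\qquad K(x)=\frac{x^\perp}{|x|^{2+\alpha}}.\tag{1}$$

Up to a constant factor, the velocity is $\nabla^\perp(-\Delta)^{-1+\alpha/2}\theta$. Thus $\alpha=0$ is the Euler equation and $\alpha=1$ is SQG. The point-vortex system with intensities $\gamma_1,\dots,\gamma_N\ne0$ is

$$\dot X_i=\sum_{j\ne i}\gamma_jK(X_i-X_j).\tag{2}$$

Write $D(x,r)$ for the closed disc and $\Gamma=\sum_i|\gamma_i|$. The problem is to derive (2) from (1) for bounded data

$$\theta(0)=\sum_i\theta_i^0,\qquad \gamma_i\theta_i^0\ge0,\qquad \int\theta_i^0=\gamma_i,\qquad \operatorname{supp}\theta_i^0\subset D(X_i(0),\varepsilon),\tag{3}$$

where $0<\varepsilon<1$. The natural amplitude of such data is $\varepsilon^{-2}$.

### Previous results

*Generalized SQG.* Geldhauser and Romito [GR] derived (2) for $0<\alpha<2-\sqrt3$. Rosenzweig [R] reached $\alpha<1$ for vortices of one sign. Cavallaro, Garra and Marchioro [CGM] treated $\alpha<1$ with arbitrary signs. They confined the supports to radius $\varepsilon^\beta$, with $\beta<(2-2\alpha)/(4-\alpha)$, for times of order $|\log\varepsilon|$.

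These estimates degenerate exactly at SQG, and the obstruction is discussed in [R]. For $\alpha\ge1$, special travelling and rotating solutions have been constructed; see for example [GS, ADPMW]. To my knowledge the general problem was open.

*Euler.* The derivation is due to Marchioro and Pulvirenti [MP1]; see [CS] for $L^p$ data. For amplitudes bounded by a power of $1/\varepsilon$, Buttà and Marchioro [BM] proved confinement to radius $\varepsilon^\beta$, $\beta<1/2$, for times of order $|\log\varepsilon|$. They conjectured that this time can be improved.

Since (2) can be unstable [D1], confinement on longer times must in general be measured from the actual centres of the vortices. Meyer [M] obtained algebraically long times for nearly circular vortices. For general shapes, longer times were known for special configurations, such as expanding ones and certain vortex crystals [BM, Z, D2].

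### Results

We use the symmetrized weak formulation, which goes back to Delort [De]. Put

$$H_\phi(x,y)=\tfrac12K(x-y)\cdot(\nabla\phi(x)-\nabla\phi(y)).$$

An **admissible solution with bound $M$** is a weak-$*$ continuous map $\theta:[0,\infty)\to L^\infty(\mathbb R^2)$ such that

$$\|\theta(t)\|_\infty\le M,\qquad \|\theta(t)\|_1\le\|\theta(0)\|_1<\infty,$$

$$\frac d{dt}\int\phi\,\theta=\iint H_\phi(x,y)\,\theta(x)\theta(y)\,dx\,dy\qquad\text{for all }\phi\in C_c^\infty(\mathbb R^2).\tag{4}$$

Every datum in $L^1\cap L^\infty$ has such a solution with $M=\|\theta(0)\|_\infty$ (see §2). The solutions of [GR] are admissible. We assume no uniqueness, no flow map and no preservation of signs.

Define

$$\rho=\begin{cases}\varepsilon^{2/(4+\alpha)},&0\le\alpha<1,\\[2pt] \big(\varepsilon^2\log(2+M)\big)^{1/5},&\alpha=1,\\[2pt] \big(\varepsilon^{4-2\alpha}M^{\alpha-1}\big)^{1/(8-3\alpha)},&1<\alpha<2.\end{cases}$$

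**Theorem 1 (point-vortex limit).** *Let $X$ solve (2) on $[0,T]$ with $|X_i-X_j|\ge d$ for $i\ne j$, where $0<d\le1$. There is $C$, depending only on $\alpha$, $d$ and the $\gamma_i$, with the following property. Let $\theta$ be any admissible solution with bound $M$ and data (3). For every $t\in[0,T]$ with $C\rho e^{Ct}\le d/8$, we have $\theta(t)=\sum_i\theta_i(t)$, where $\gamma_i\theta_i\ge0$, $\int\theta_i=\gamma_i$, and*

$$\operatorname{supp}\theta_i(t)\subset D\big(X_i(t),C\rho e^{Ct}\big),\qquad \sum_i\int|x-X_i(t)|^2|\theta_i(t)|\le\Gamma\varepsilon^2e^{Ct}.$$

In particular, $\theta(t)\rightharpoonup\sum_i\gamma_i\delta_{X_i(t)}$ uniformly on $[0,T]$ whenever $\rho\to0$. This covers three regimes.

* For **SQG** it suffices that $\log M=o(\varepsilon^{-2})$. At the natural amplitude, $\rho\approx(\varepsilon^2|\log\varepsilon|)^{1/5}$.
* For $1<\alpha<3/2$ and the natural amplitude, $\rho\approx\varepsilon^{(6-4\alpha)/(8-3\alpha)}\to0$.
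* For $0\le\alpha<1$, the amplitude may grow arbitrarily fast as $\varepsilon\to0$.

At the natural amplitude, the approximation lasts for a time $c|\log\varepsilon|$ in all three cases, provided the $X_i$ stay $d$-separated.

For $\alpha=0$ the solution is Yudovich's. Let $\theta_i(t)$ be the transport of $\theta_i^0$ by its flow, and let $Y_i=\gamma_i^{-1}\int x\,\theta_i$.

**Theorem 2 (beyond the logarithmic time).** *Let $\alpha=0$ and fix $A,d>0$ and the $\gamma_i$. There are $c,C,\varepsilon_0>0$ with the following property. Take data (3) with $\varepsilon<\varepsilon_0$ and $|\theta(0)|\le A\varepsilon^{-2}$. Let $T\le c|\log\varepsilon|^2$, and suppose $|Y_i-Y_j|\ge d$ on $[0,T]$ for $i\neq j$. Then for $t\le T$,*

$$\operatorname{supp}\theta_i(t)\subset D\big(Y_i(t),C\varepsilon^{1/2}e^{C\sqrt t}\big),\tag{5}$$

$$\int|x-Y_i|^2|\theta_i|+\Big|\dot Y_i-\sum_{j\ne i}\gamma_jK(Y_i-Y_j)\Big|\le C\varepsilon^2e^{C\sqrt t}.\tag{6}$$

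*If all $\gamma_i$ have the same sign, or if $N=2$, the separation hypothesis holds automatically, with $d$ and the constants depending also on the distinct points $X_i(0)$. If $N=2$, then (5) also holds with $X_i(t)$ in place of $Y_i(t)$.*

So the logarithmic time can be improved, as conjectured in [BM], with no assumption on the shapes of the vortices.

The method also bounds the spreading of a single vortex for all time.

**Theorem 3.** *Let $0\le\alpha<2$. An admissible solution with nonnegative, compactly supported datum stays nonnegative and compactly supported. As $t\to\infty$, the diameter of its support is*

$$O\big(t^{1/(4+\alpha)}\big)\ \ (\alpha<1),\qquad O\big((t\log t)^{1/5}\big)\ \ (\alpha=1),\qquad O\big(t^{1/(8-3\alpha)}\big)\ \ (\alpha>1).$$

The case $\alpha=0$ is a recent theorem of Cao, Fan and Wang [CFW], who improved [ISG] using high-order moments. See [G] for earlier bounds when $0<\alpha<1$.

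Theorem 1 gives no convergence for $\alpha\ge3/2$. I do not know whether this threshold, or the time $|\log\varepsilon|^2$, is optimal.

### The idea

The moment of inertia allows a mass $\mu\approx\varepsilon^2$ at distance one from a vortex. If this mass forms a lump of density $\varepsilon^{-2}$, its self-interaction in (4) can be as large as $\mu\,\varepsilon^{2-2\alpha}$. This is the source of the restriction $\alpha<1$.

We consider instead the convex function $U(t,s)=\int(|x|^2-s)_+\theta\,dx$ and compare it with a compactly supported barrier, as one does for the porous medium equation. Only pairs of points on opposite sides of the circle $|x|^2=s$ contribute to $\partial_tU$. Moreover, $\partial_s^2U$ is the radial distribution of mass. So, where $U$ touches the barrier, every annulus of width $h$ around the circle has mass $O(\mu h)$. A lump therefore cannot sit on the circle of contact, and this gains one power of $|x-y|$ in the kernel.

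Several other ingredients come from earlier work. We treat the other vortices as an external field, as in [MP1], and use the first-moment cancellation of [ISG]. For Theorem 2 we use the concentration given by the energy, as in [T], and a corrected distance. The latter carries out the averaging suggested in [BM] and is related to the one in [M].

## 2. Weak solutions and the separation of signs

If $|f|\le M$, splitting the integral at radius $(\|f\|_1/M)^{1/2}$ gives

$$\int|x-y|^{-\alpha}|f(y)|\,dy\le CM^{\alpha/2}\|f\|_1^{1-\alpha/2}.\tag{7}$$

For $\phi\in C_c^\infty$ and $\ell\geq1$, the kernel $H_\phi$ is integrable on $\{|x-y|\le\ell\}\subset\mathbb R^4$ and is $O(1/\ell)$ elsewhere. Hence the right side of (4) is continuous along weak-$*$ convergent sequences bounded in $L^1\cap L^\infty$. In particular, $\int\phi\theta$ is $C^1$ in time, and time-dependent test functions may be used with the usual extra term.

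To obtain existence, replace $K$ by $x^\perp(|x|^2+\delta^2)^{-1-\alpha/2}$. The regularized equation has a global solution transported by a smooth measure-preserving flow, so its $L^p$ norms are constant. By (7), the functions $\int\phi\theta^\delta$ are Lipschitz in time, uniformly in $\delta$. A subsequence therefore converges weak-$*$ at every time. The regularized kernels converge to $H_\phi$ in $L^1(\{|x-y|\le\ell\})$ and obey the same tail bound, so the limit is admissible.

For $\alpha\ge1$ the velocity need not be bounded, and it is not obvious that supports stay apart even for a short time. The next lemma shows that they do. It is used only qualitatively, so its constants may depend on $M$.

**Lemma 4.** *Let $\theta$ be admissible with $\|\theta(0)\|_1=\Gamma$, and let $\Omega_1,\dots,\Omega_N$ be disjoint open discs. Suppose that $\theta(t_0)$ has compact support in $\Omega=\bigcup_i\Omega_i$ and that $\int_{\Omega_i}\theta(t_0)=\gamma_i$. Then there are $\tau>0$ and a compact set $Q\subset\Omega$ such that, for $t_0\le t\le t_0+\tau$,*

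$$\operatorname{supp}\theta(t)\subset Q,\qquad \int_{\Omega_i}\theta(t)=\gamma_i,\qquad \gamma_i\theta(t)\ge0\ \text{ in }\Omega_i.$$

*Proof.* Shift time so that $t_0=0$. Choose a smooth $g:\mathbb R^2\to[0,1]$ with $g=0$ on $\operatorname{supp}\theta(t_0)$ and $1-g\in C_c^\infty(\Omega)$. For $\lambda\ge1$ set

$$w=e^{\lambda g},\qquad \phi=\sum_i\operatorname{sgn}(\gamma_i)\mathbf 1_{\Omega_i}(e^\lambda-w),\qquad Z(t)=e^\lambda\Gamma-\int\phi\,\theta(t).$$

Then $\phi\in C_c^\infty$ and $Z(0)=\Gamma$. The bound $\|\theta(t)\|_1\le\Gamma$ gives

$$Z\ge\int(e^\lambda-|\phi|)|\theta|=\int w|\theta|.$$

We have $|\nabla\phi|\le C\lambda w$ and $|D^2\phi|\le C\lambda^2w$. Also, $w$ changes by a bounded factor over distances $1/\lambda$. Thus (4) gives

$$Z'\le C_1\lambda\int w\,v_\lambda|\theta|,\qquad v_\lambda(x)=\int\min\big\{|x-y|^{-1-\alpha},\lambda|x-y|^{-\alpha}\big\}|\theta(y)|\,dy.$$

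By (7), $v_\lambda\le C_2\lambda$. For a constant $B$ chosen below, put

$$r_n(t)=\tfrac12-2^{-n-2}+Bt,\qquad \mu_0=\Gamma,\qquad \mu_{n+1}=\Gamma(1+C_1C_216^n)\exp(-2^{n-4}).$$

We claim that $\int_{\{g>r_n(t)\}}|\theta(t)|\le\mu_n$ for all $n\geq0$ and $0\le t\le1$. This is clear for $n=0$. Assume it for all indices up to $n$. Take $\lambda=4^n$ and $\bar r=r_n+2^{-n-4}$.

Let $g(x)>\bar r$. Split the integral defining $v_\lambda(x)$ into three kinds of sets:

* $\{g\le r_0\}$, which is at distance at least $c$ from $x$;
* $\{r_k<g\le r_{k+1}\}$ for $0\le k<n$, which is at distance at least $c2^{-k}$;
* $\{g>r_n\}$, on which we use (7).

This gives

$$v_\lambda(x)\le C\Gamma+C\sum_{k\ge0}8^k\mu_k+C4^n\mu_n^{1-\alpha/2}\le C_3,$$

with $C_3$ independent of $n$ and $B$. Fix $B=C_1C_3$. Treating $\{g>\bar r\}$ and $\{g\le\bar r\}$ separately, we get

$$Z'\le B\lambda Z+C_1C_2\Gamma\lambda^2e^{\lambda\bar r(t)}.$$

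Since $\bar r'=B$, it follows that $Z\le\Gamma(1+C_1C_2\lambda^2)e^{\lambda\bar r}$ on $[0,1]$. As $\lambda(r_{n+1}-\bar r)=2^{n-4}$, Chebyshev's inequality proves the claim for $n+1$.

Letting $n\to\infty$ shows that $\theta(t)$ is supported in $Q=\{g\le3/4\}$ for $t\le\min\{1,1/(4B)\}$. Now test (4) with a function in $C_c^\infty(\Omega_i)$ equal to one near $Q\cap\Omega_i$. This gives $\int_{\Omega_i}\theta(t)=\gamma_i$. Finally, $\sum_i|\int_{\Omega_i}\theta|=\Gamma\ge\|\theta\|_1$ forces the stated signs. ∎

## 3. The maximum principle

A **blob** on $[0,\tau]$ is a weak-$*$ continuous family $0\le\omega(t)\le M$, supported in a fixed compact set, with $\int\omega=\gamma$ and $\int x\,\omega=0$, such that

$$\frac d{dt}\int\phi\,\omega=\iint H_\phi\,\omega\omega+\int G\cdot\nabla\phi\,\omega\qquad\text{for all smooth }\phi.\tag{8}$$

Here $G(t,x)$ is a continuous vector field, and $\omega\omega$ stands for $\omega(x)\omega(y)\,dx\,dy$. Everything in this section also holds with $-K$ in place of $K$.

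A **weight** is a function $I(t,x)$, of class $C^1$ in $t$ with values in $C^\infty(\mathbb R^2)$, such that $I(t,0)=0$ and $|\nabla I-2x|\le|x|$. It follows that

$$\tfrac12|x|^2\le I\le\tfrac32|x|^2,\qquad |\nabla I|\le3|x|,\qquad \partial_rI\ge|x|.\tag{9}$$

By the last inequality, $\{|I-s|\le h\}$ has area at most $4\pi h$. Theorems 1 and 3 use only $I=|x|^2$.

Set

$$U(t,s)=\int(I-s)_+\,\omega,\qquad E=E(t,s)=\{I>s\}.$$

For $s>0$, the function $U$ is $C^1$, with $\partial_sU=-\int_E\omega$ and

$$\partial_tU=\Phi+\Psi,\tag{10}$$

where

$$\Phi=\int_E\nabla I(x)\cdot\Big(\int_{E^c}K(x-y)\omega(y)\,dy-\gamma K(x)\Big)\omega(x)\,dx,$$

$$\Psi=\iint_{E\times E}H_I\,\omega\omega+\int_E\big(\partial_tI+(\gamma K+G)\cdot\nabla I\big)\,\omega.$$

To justify (10), note that the pairs in $E\times E^c$ with $|x-y|\le h$ have measure $O(h^3)$ for small $h$, locally uniformly in $(t,s)$. Since $1+\alpha<3$, the kernel $\mathbf 1_{E\times E^c}K(x-y)$ is locally integrable, and it depends continuously on $(t,s)$ in $L^1_{\rm loc}(\mathbb R^4)$. Hence $\Phi$ and $\Psi$ are continuous.

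Now test (8) with $\phi=\int\zeta(s)(I-s)_+\,ds$, where $\zeta\in C_c^\infty(0,\infty)$. Fubini's theorem gives (10) integrated against $\zeta$. By continuity, (10) holds pointwise.

Define

$$q=3+\frac2{2-\alpha},\qquad \Lambda(\xi)=\begin{cases}1,&\alpha<1,\\ \log(2+\xi),&\alpha=1,\\ (1+\xi)^{\alpha-1},&\alpha>1.\end{cases}$$

For $\xi>0$ and $0<b\le1$ we have

$$\sum_{h=2^{-k},\ k\ge0}\min\{\xi h^{2-\alpha},h^{1-\alpha}\}\le C\Lambda(\xi),\qquad \Lambda(\xi/b)\le Cb^{-\alpha/2}\Lambda(\xi).\tag{11}$$

For the first bound, split the sum at $h=1/\xi$. The second follows from the definition and $\alpha-1\le\alpha/2$.

**Lemma 5 (flux at a contact point).** *Fix a time. Let $R,J>0$ with $\int|x|^2\omega\le J$, and put*

$$V(s)=2^{q+1}J\,(1-s/R^2)_+^q.$$

*Suppose that $U-V$ attains a positive maximum over $[0,\infty)$ at $s_0$. Then $R^2/2<s_0<R^2$, the outer mass $m=\int_{\{I>s_0\}}\omega$ equals $-V'(s_0)$, and*

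$$|\Phi(s_0)|\le C_*\,m\,JR^{-2-\alpha}\Lambda(MR^4/J),$$

*where $C_*$ depends only on $\alpha$.*

*Proof.* Replace $\omega$, $I$, $J$, $M$ by $R^2\omega(R\,\cdot)$, $R^{-2}I(R\,\cdot)$, $J/R^2$, $MR^2$. This multiplies $\Phi$ by $R^\alpha$ and reduces the lemma to $R=1$.

On $[0,1/2]$ we have $U\le\frac32J<V$, so $s_0>1/2$. Therefore $m=-U'(s_0)=-V'(s_0)$. If $s_0\ge1$, then $m=0$ and $U(s_0)=0$, a contradiction. So

$$z:=1-s_0\in(0,\tfrac12),\qquad m=2^{q+1}qJz^{q-1}.$$

*Mass near the level set.* Let $n(h)=\int_{\{|I-s_0|\le h\}}\omega$ for $0<h\le1/4$. Then

$$h\,n(h)\le\int(2h-|I-s_0|)_+\,\omega=U(s_0+2h)+U(s_0-2h)-2U(s_0).$$

Since $s_0$ maximizes $U-V$, the right side is at most the same second difference of $V$. Hence

$$n(h)\le CJh\,(z+h)^{q-2}.\tag{12}$$

*Close pairs.* For dyadic $h\le1/32$, let $T_h$ be the integral of $|\nabla I(x)||K(x-y)|\,\omega\omega$ over the pairs in $E\times E^c$ with $h/2<|x-y|\le h$. By (9), both points of such a pair lie in $D(0,2)$, and both satisfy $|I-s_0|\le6h$. Integrating first in $y$, we find

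$$T_h\le Ch^{-1-\alpha}\min\{m,n(6h)\}\,\min\{Mh^2,n(6h)\}.$$

If $h\ge z$, then (12) gives $T_h\le CmJh^{q-2-\alpha}$. These terms sum to at most $CmJ$, because $q\ge4$.

If $h<z$, put $b=z^{q-2}$. Then $n(6h)\le CJbh\le Cmh/z$, so

$$T_h\le CmJ\,\frac bz\,\min\Big\{\frac M{Jb}h^{2-\alpha},\,h^{1-\alpha}\Big\}.$$

By (11), these terms sum to at most $CmJz^{-1}b^{1-\alpha/2}\Lambda(M/J)$. Our choice of $q$ gives $b^{1-\alpha/2}\le z$. So the close pairs contribute at most $CmJ\Lambda(M/J)$.

*Distant pairs.* Fix $x\in E$. By (9), $|x|>1/2$, and the disc $D_0=D(0,1/4)$ satisfies $D_0\subset E^c\subset D(0,\sqrt2)$. The mass outside $D_0$ is at most $16J$. For $y\in E^c$ with $|x-y|>1/32$, the quantity $|\nabla I(x)||K(x-y)|$ is bounded. So the distant pairs with $y\notin D_0$ contribute at most $CmJ$.

For $y\in D_0$ we expand

$$K(x-y)=K(x)-DK(x)y+O(|y|^2|x|^{-3-\alpha}).$$

We have $|\gamma-\int_{D_0}\omega|\le16J$. Since $\int y\,\omega=0$, we also have $|\int_{D_0}y\,\omega|\le4J$. Hence

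$$\Big|\int_{D_0}K(x-y)\omega(y)\,dy-\gamma K(x)\Big|\le\frac{CJ}{|x|}.$$

This last part of $\Phi$ is therefore also at most $CmJ$. ∎

**Proposition 6 (confinement).** *Let $\omega$ be a blob and $I$ a weight on $[0,\tau]$. Let $J,R$ be positive $C^1$ functions, with $J$ nondecreasing, and let $a\ge0$ be continuous. Assume that:*

1. *$\int|x|^2\omega(t)\le J(t)$;*
2. *$\operatorname{supp}\omega(0)\subset\{I(0,\cdot)\le R(0)^2/2\}$;*
3. *$\Psi(t,s)\le a(t)\int_EI\,\omega$ whenever $s\ge R(t)^2/2$;*
4. *$\dot R/R\ge a+C_*JR^{-4-\alpha}\Lambda(MR^4/J)$.*

*Then $\operatorname{supp}\omega(t)\subset\{I(t,\cdot)\le R(t)^2\}$ for all $t\in[0,\tau]$.*

*Proof.* Define $V(t,s)$ as in Lemma 5, using $J(t)$ and $R(t)$. It suffices to show $U\le V$, since then $U(t,R^2)=0$. At $t=0$ this follows from assumptions 1 and 2.

Suppose it fails later, and fix $\kappa>\max a$. Then $e^{-\kappa t}(U-V)$ attains a positive maximum over $[0,\tau]\times[0,\infty)$ at some $(t_0,s_0)$ with $t_0>0$. At that point, writing $\eta=U-V>0$, we have

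$$\partial_t(U-V)\ge\kappa\eta.$$

Lemma 5 applies there. Since $V=m(R^2-s_0)/q$,

$$\int_EI\,\omega=\eta+V+s_0m\le\eta+R^2m.$$

By (10), Lemma 5 and assumptions 3 and 4, it follows that $\partial_tU\le a\eta+mR\dot R$. On the other hand, $\dot J\ge0$, $\dot R\ge0$ and $2s_0>R^2$ give

$$\partial_tV\ge2s_0m\dot R/R\ge mR\dot R.$$

So $\partial_t(U-V)\le a\eta<\kappa\eta$, a contradiction. ∎

## 4. Proofs of Theorems 1 and 3

### Decomposition into blobs

Suppose that $\theta=\sum_i\theta_i$ on $[0,\tau]$, with $\gamma_i\theta_i\ge0$ and $\int\theta_i=\gamma_i$. Suppose also that the $\theta_i$ are supported in discs of radius $d/4$ whose centres move continuously and stay at least $d$ apart.

Fix a smooth kernel $\tilde K$ equal to $K$ on $\{|x|\ge d/2\}$, and put

$$F_i=\sum_{j\ne i}\tilde K*\theta_j.$$

This field and its spatial derivatives are bounded in terms of $\alpha$, $d$ and $\Gamma$. Let $L$ be such a bound for its Lipschitz constant. Using cutoffs in (4), locally in time, we obtain

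$$\frac d{dt}\int\phi\,\theta_i=\iint H_\phi\,\theta_i\theta_i+\int F_i\cdot\nabla\phi\,\theta_i.\tag{13}$$

Note that $H_\phi=0$ if $\phi$ is affine or $\phi=|x-p|^2$. Thus $Y_i=\gamma_i^{-1}\int x\,\theta_i$ is $C^1$, with $\dot Y_i=\gamma_i^{-1}\int F_i\theta_i$. Set

$$\omega_i(t,x)=|\theta_i(t,Y_i+x)|,\qquad G_i(t,x)=F_i(t,Y_i+x)-\dot Y_i.$$

Then $\omega_i$ is a blob with field $G_i$, for the kernel $\operatorname{sgn}(\gamma_i)K$. Its mass times its kernel is $\gamma_iK$.

### Proof of Theorem 1

Constants depend only on $\alpha$, $d$ and the $\gamma_i$. Call a time $t$ *good* if $\theta(t)$ is supported in the union of the discs $D(X_i(t),d/4)$ and has integral $\gamma_i$ on the $i$-th disc. At a good time, the bound $\|\theta(t)\|_1\le\Gamma$ forces each piece $\theta_i$ to have the sign of $\gamma_i$. The set of good times is closed, by weak-$*$ continuity.

**Step 1: second moments.** Suppose all times in $[0,\tau]$ are good, and put $W=\sum_i\int|x-X_i|^2|\theta_i|$. By (2) and the Lipschitz bound on $\tilde K$,

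$$|F_i(x)-\dot X_i|\le C|x-X_i|+C\sqrt W.$$

By (13),

$$W'=2\sum_i\int(x-X_i)\cdot(F_i-\dot X_i)|\theta_i|\le C_0W.$$

Therefore

$$W(t)\le J(t):=\Gamma\varepsilon^2e^{C_0t},\qquad \int|x|^2\omega_i\le J,\qquad |Y_i-X_i|^2\le J/|\gamma_i|.\tag{14}$$

**Step 2: the barrier.** Let $R(t)=B\rho e^{Bt}$, where $B\ge\max\{1,C_0\}$ is to be chosen, and suppose $R(\tau)\le1$. We check the assumptions of Proposition 6 for $\omega_i$, with $I=|x|^2$. Assumption 1 is part of (14).

By (3), $M\ge c\varepsilon^{-2}$. It follows that

$$\rho\ge c\,\varepsilon^{2/(4+\alpha)}\ge c\,\varepsilon.\tag{15}$$

For $\alpha>1$ this uses $\frac{6-4\alpha}{8-3\alpha}\le\frac2{4+\alpha}$. So, for large $B$, we have $R(0)^2\ge8\varepsilon^2$ and $R^2\ge2J/|\gamma_i|$. The first inequality gives assumption 2. The second gives, for $|x|^2\ge R^2/2$,

$$|G_i(x)|\le\frac L{|\gamma_i|}\int|x-y|\,\omega_i(y)\,dy\le L\big(|x|+\sqrt{J/|\gamma_i|}\big)\le2L|x|.$$

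Since $\Psi=2\int_Ex\cdot G_i\,\omega_i$, assumption 3 holds with $a=4L$.

For assumption 4, we claim that

$$JR^{-4-\alpha}\Lambda(MR^4/J)\le C,\tag{16}$$

with $C$ independent of $B$. By (15), $JR^{-4-\alpha}\le C$, which settles the case $\alpha<1$.

If $\alpha=1$, then $MR^4/J\le CM^2$. So the left side of (16) is at most $C\varepsilon^2\rho^{-5}\log(2+M)=C$.

If $\alpha>1$, it is at most

$$C+J^{2-\alpha}M^{\alpha-1}R^{3\alpha-8}\le C+C\varepsilon^{4-2\alpha}M^{\alpha-1}\rho^{3\alpha-8}\le C.$$

This proves (16). As $\dot R/R=B$, assumption 4 holds for large $B$, which we now fix. Proposition 6 and (14) give

$$\operatorname{supp}\theta_i(t)\subset D(X_i(t),2R(t)),\qquad 0\le t\le\tau.\tag{17}$$

**Step 3: continuation.** Let $T'\le T$ satisfy $2R(T')\le d/8$. Then $\varepsilon\le d/16$, so time $0$ is good and $\|\theta(0)\|_1=\Gamma$. Let $[0,\tau]$ be the largest interval of good times in $[0,T']$ that starts at $0$.

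Suppose $\tau<T'$. By (17), Lemma 4 applies at time $\tau$, with the open discs of radius $d/6$ around the points $X_i(\tau)$. So all slightly later times are good, a contradiction. Hence $\tau=T'$, and (14) and (17) prove the theorem with $C=2B$. ∎

### Proof of Theorem 3

Assume $\gamma=\int\theta(0)>0$, and translate so that $\int x\,\theta(0)=0$. Consider an interval $[0,\tau]$ on which $\theta$ is nonnegative, has mass $\gamma$, and is supported in a fixed compact set. There $\int x\,\theta$ and $J=\int|x|^2\theta$ are constant, and $\theta$ is a blob with $G=0$. For $I=|x|^2$ we have $\Psi=0$.

According as $\alpha<1$, $\alpha=1$ or $\alpha>1$, take $R(t)$ to be

$$B(2+t)^{1/(4+\alpha)},\qquad B\big((2+t)\log(2+t)\big)^{1/5},\qquad B(2+t)^{1/(8-3\alpha)}.$$

For $B$ large, independent of $\tau$, Proposition 6 applies with $a=0$. It gives $\operatorname{supp}\theta(t)\subset D(0,R(t))$. By this bound and weak-$*$ continuity, the set of such $\tau$ is closed. By Lemma 4 with $N=1$, every such interval can be extended. So the bound holds for all $t\ge0$. ∎

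## 5. Proof of Theorem 2

Here $K(x)=x^\perp/|x|^2$. We use the following classical facts about Yudovich solutions with compactly supported data; see [MP2]. The velocity is bounded, $\theta$ is transported by a continuous measure-preserving flow, and both $\int|x|^2\theta$ and $\iint\log|x-y|\,\theta\theta$ are conserved.

Constants depend only on $A$, $d$ and the $\gamma_i$, and $\varepsilon$ is small. We will choose $c\le1$. Put $\delta=\varepsilon^{1/4}$. Let $\tau\le T$ be the largest time such that $\operatorname{supp}\theta_i\subset D(Y_i,\delta)$ on $[0,\tau]$ for all $i$. We work on $[0,\tau]$ with the blobs $\omega_i$ of §4, and set

$$\mathcal J=\sum_i\int|x|^2\omega_i\le\Gamma\delta^2.$$

**Step 1: the external field.** Expand $\tilde K$ to second order and use $\int x\,\omega_j=0$. This gives

$$\dot Y_i=\sum_{j\ne i}\gamma_jK(Y_i-Y_j)+O(\mathcal J),\qquad G_i(x)=S_ix+O(|x|^2+\mathcal J),\tag{18}$$

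where $S_i=\sum_{j\ne i}\gamma_jDK(Y_i-Y_j)$. The matrix $S_i$ is trace-free and $C^1$ in time, and $|S_i|+|\dot S_i|\le C$.

**Step 2: energy.** The function $\mathcal H(Y)=\sum_{i\ne j}\gamma_i\gamma_j\log|Y_i-Y_j|$ is a first integral of (2). Its gradient is bounded on $d$-separated configurations. By (18),

$$|\mathcal H(Y(t))-\mathcal H(Y(0))|\le C\int_0^t\mathcal J\le C\delta^2|\log\varepsilon|^2.\tag{19}$$

The terms with $i\ne j$ in the conserved energy add up to $\mathcal H(Y)+O(\delta)$. So

$$\sum_i\iint\log\frac{|x-y|}\varepsilon\,\omega_i\omega_i$$

changes by at most $C$. Initially it is at most $\Gamma^2\log2$. The negative part of the logarithm contributes at most $C$ in absolute value, because $\omega_i\le A\varepsilon^{-2}$. Hence

$$\iint\log_+\frac{|x-y|}\varepsilon\,\omega_i\omega_i\le C.$$

For $\ell>\varepsilon$, the pairs with $|x-y|>\ell$ therefore have mass at most $C/\log(\ell/\varepsilon)$. Since $\omega_i$ is centred, the Jensen and Cauchy–Schwarz inequalities give

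$$\Big(\int|x|\,\omega_i\Big)^2\le C\Big(\iint|x-y|\,\omega_i\omega_i\Big)^2\le C\ell^2+\frac{C\mathcal J}{\log(\ell/\varepsilon)}.\tag{20}$$

**Step 3: a weight that cancels the strain.** Since $S_i$ is trace-free, in polar coordinates

$$x\cdot S_ix=r^2(b_1\cos2\vartheta+b_2\sin2\vartheta).$$

Define the quartic polynomial

$$P_i=-\gamma_i^{-1}r^4(b_1\sin2\vartheta-b_2\cos2\vartheta).$$

As $K\cdot\nabla=r^{-2}\partial_\vartheta$, it satisfies $\gamma_iK\cdot\nabla P_i=-2x\cdot S_ix$. Its coefficients and their time derivatives are bounded.

Let $I_i=|x|^2+\chi(x/r_0)P_i$, where $\chi\in C_c^\infty$ equals one near $0$. For a small constant $r_0$, this is a weight. For small $\varepsilon$, it equals $|x|^2+P_i$ near $D(0,\delta)$. On that disc, (18) gives

$$\big|\partial_tI_i+(\gamma_iK+G_i)\cdot\nabla I_i\big|\le C\big(|x|^3+\mathcal J|x|\big).\tag{21}$$

On $D(0,\delta)^2$ we have $H_{I_i}=H_{P_i}$, and

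$$|H_{P_i}(x,y)|\le C(|x|^2+|y|^2),\tag{22}$$

$$\big|2H_{P_i}(x,y)-(K\cdot\nabla P_i)(x)-(K\cdot\nabla P_i)(y)\big|\le C|x||y|.\tag{23}$$

The bound (22) follows from the mean value theorem. The expression in (23) is symmetric and homogeneous of degree two, so we may take $|x|=1\ge|y|$. It is then bounded. On $|y|\le1/2$ it is smooth in $y$, because $K\cdot\nabla P_i$ is a quadratic polynomial, and it vanishes at $y=0$. This proves (23).

**Step 4: slow growth of the second moment.** Test the equation for $\omega_i$ with $I_i$. By (23), the self-interaction term equals

$$\int\gamma_iK\cdot\nabla I_i\,\omega_i+O\Big(\big(\textstyle\int|x|\,\omega_i\big)^2\Big).$$

By (21), therefore,

$$\frac d{dt}\int I_i\,\omega_i\le C\delta\mathcal J+C\Big(\int|x|\,\omega_i\Big)^2.\tag{24}$$

Define

$$\sigma(t)=\log\Big(e+\varepsilon^{-2}\sum_i\int I_i\,\omega_i\Big).$$

Then $\sigma(0)\le C$, $\;1\le\sigma\le C|\log\varepsilon|$, and $\mathcal J\le2\varepsilon^2e^\sigma$. Use (20) with $\ell=\varepsilon e^{\sigma/4}$ in (24). This gives

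$$\sigma'\le C\big(\delta+e^{-\sigma/2}+\sigma^{-1}\big)\le C/\sigma.$$

Hence $\sigma^2\le C(1+t)$, and

$$\mathcal J(t)\le J(t):=C_1\varepsilon^2e^{C_1\sqrt{1+t}}.\tag{25}$$

**Step 5: the support.** Let $R(t)=B\varepsilon^{1/2}e^{B\sqrt{1+t}}$, with $B\ge\max\{1,C_1\}$, and consider times for which $R\le1$. We apply Proposition 6 to $\omega_i$ with the weight $I_i$. Assumption 1 follows from (25), and assumption 2 holds for small $\varepsilon$.

If $s\ge R^2/2$, then $|x|^2\ge R^2/3$ on $E$, so $\int_E\omega_i\le3J/R^2$. By (21) and (22), assumption 3 holds with $a=C(\delta+J/R^2)$. Assumption 4 then follows from

$$\frac B{2\sqrt{1+t}}\ge C\Big(\delta+\frac J{R^4}\Big).$$

This inequality is true for a large constant $B$, because $\delta\sqrt{1+t}\le1$ and $J/R^4\le C_1e^{-\sqrt{1+t}}$.

Fix such a $B$, and choose $c$ with $B\sqrt c\le1/8$. For $t\le c|\log\varepsilon|^2$ and small $\varepsilon$,

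$$R(t)\le Be^B\varepsilon^{3/8}\le\delta/4.$$

Proposition 6 and (9) now give

$$\operatorname{supp}\theta_i(t)\subset D(Y_i,2R)\subset D(Y_i,\delta/2)\qquad\text{on }[0,\tau].$$

Since the velocity is bounded, the maximality of $\tau$ forces $\tau=T$. This proves (5). Estimate (6) follows from (18) and (25).

**Step 6: the unconditional cases.** By (25) and the choice of $c$, we have $\int_0^T\mathcal J\le\varepsilon$ for small $\varepsilon$. So, as long as the centres are $d$-separated, (19) gives

$$\mathcal H(Y(t))=\mathcal H(X(0))+O(\varepsilon).\tag{26}$$

Suppose all $\gamma_i$ have the same sign. Conservation of $\int|x|^2\theta$ bounds all the $|Y_i|$, independently of $d$. Together with $\mathcal H(Y)\ge\mathcal H(X(0))-1$, this gives $|Y_i-Y_j|\ge d_0$, where $d_0>0$ depends only on the $\gamma_i$ and the $X_i(0)$. Take $d=d_0/2$. By continuity, separation persists up to time $c|\log\varepsilon|^2$.

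Suppose $N=2$. Then $|X_1-X_2|$ is constant, and we take $d$ to be half of it. By (26), $|Y_1-Y_2|=|X_1-X_2|+O(\varepsilon)$, so separation again persists. By (18),

$$\frac d{dt}(Y_1-Y_2)=(\gamma_1+\gamma_2)K(Y_1-Y_2)+O(\mathcal J).$$

Hence the polar angles of $Y_1-Y_2$ and $X_1-X_2$ differ by $O(\varepsilon(1+t))$. Integrating (18) gives $|Y_i-X_i|\le C\varepsilon(1+t)^2$, which is absorbed in the radius in (5). ∎
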